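\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\dens}{\operatorname{d}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Largest prime factors near prime arguments]{On the ordering of the largest prime factors near prime arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(n)$ be the largest prime factor of $n$. We show that $P(p-\ell)<P(p+\ell)$ for half of the primes $p\leq x$, on logarithmic average over shifts $\ell$ as small as $(\log x)^{1+\varepsilon}$. We also show that there are $m$ bounded shifts $h_i$ for which the $m!$ orderings of the numbers $P(p+h_i)$ are almost equally frequent, and we solve a problem of Yang.
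\end{abstract}

\maketitle

\section{Introduction}

Throughout, the letters $p,q,r$ are reserved for primes, and $P(n)$ is the largest prime factor of $n$, with $P(n)=1$ for $n\leq 1$. Garcia and Luca \cite{GL} proved that each of the inequalities $\phi(p-\ell)>\phi(p+\ell)$ and $\phi(p-\ell)<\phi(p+\ell)$ holds for half of the primes. That comparison is decided by the small prime factors of $p\pm\ell$, whose joint distribution is known. Here we study the corresponding comparison of the large prime factors, whose joint distribution is not.

For consecutive integers, this is a problem of Erd\H{o}s and Tur\'an. Erd\H{o}s and Pomerance \cite{EP} showed that $P(n)<P(n+1)$ on a set of positive lower density, Ter\"av\"ainen \cite{Ter} proved that the logarithmic density is $\frac12$, and a preprint of OpenAI \cite{OAjoint} gives natural density $\frac12$. For primes, Wang \cite{Wang} conjectured that
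\begin{equation}\label{eq:Wang}
\#\{p\leq x : P(p-1)<P(p+1)\}\sim \tfrac12\pi(x).
\end{equation}
He obtained the proportion $0.1779$ under the Elliott--Halberstam conjecture. Unconditionally, Ding and Wang \cite{DW} obtained the proportion $0.000012$, as reported in \cite{Yang}; see also Zhao \cite{Zhao}.

We do not prove \eqref{eq:Wang}. However, we reach the conjectured proportion in two ways, both unconditional. The first is to average over a very short range of $\ell$. Given positive integers $H_0<H$ and a set $A$ of integers, put
\begin{equation*}
L:=\sum_{H_0<\ell\leq H}\frac1\ell
\qquad\text{and}\qquad
\dens A:=\frac1L\sum_{\substack{H_0<\ell\leq H\\ \ell\in A}}\frac1\ell .
\end{equation*}

\begin{theorem}\label{Theorem:Main}
Fix $\kappa>0$. Suppose that $H_0\geq(\log x)^{1+\kappa}$, $H/H_0\to\infty$, and $H=x^{o(1)}$ as $x\to\infty$. Then all but $o(\pi(x))$ primes $p\leq x$ satisfy
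\begin{enumerate}
\item $\dens\{\ell : P(p-\ell)>P(p+\ell)\}=\frac12+o(1)$,
\item $\dens\{\ell : P(p-\ell)<P(p+\ell)\}=\frac12+o(1)$,
\item $\dens\{\ell : P(p-\ell)=P(p+\ell)\}=o(1)$.
\end{enumerate}
In particular,
\begin{equation*}
\frac1L\sum_{H_0<\ell\leq H}\frac{\#\{p\leq x : P(p-\ell)<P(p+\ell)\}}{\ell}\sim\frac12\pi(x).
\end{equation*}
\end{theorem}

Thus the shifts need only be slightly larger than the mean gap between primes. The theorem does not exclude opposite biases for different $\ell$. The threshold $(\log x)^{1+\kappa}$ also occurs in the work of Jiang, L\"u, and Wang \cite{JLW} on $P(n)<P(n+h)$, and in that of Lichtman and Ter\"av\"ainen \cite{LiT} on correlations of the M\"obius and von Mangoldt functions. In those problems one point of the pattern moves freely. In ours, two points move together.

The second way involves bounded shifts and no averaging, and it permits any number of them to be compared.

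\begin{theorem}\label{Theorem:Bounded}
For each $m\geq2$ and $\varepsilon>0$, there is a $k$ with the following property. If $\HH$ is a set of $k$ nonzero integers and $x$ is sufficiently large, then there are distinct $h_1,\ldots,h_m\in\HH$ such that
\begin{equation*}
\bigg|\frac{\#\{p\leq x : P(p+h_{\tau(1)})<\cdots<P(p+h_{\tau(m)})\}}{\pi(x)}-\frac1{m!}\bigg|\leq\varepsilon
\end{equation*}
for every permutation $\tau$ of $\{1,\ldots,m\}$.
\end{theorem}

The $h_i$ may depend on $x$, but one choice must work for arbitrarily large $x$. Hence there is a fixed $m$-tuple for which every ordering has upper density at least $1/m!-\varepsilon$ in the primes.

Our last result concerns prescribed shifts. Let $P_y(n)$ be the largest prime factor of $n$ that is at most $y$, or $1$ if there is none. Yang \cite{Yang} proved the analogue of \eqref{eq:Wang} for $P_y$ when $3\leq y\leq x^{o(1)}$. For $y=x^\alpha$ with $0<\alpha<\frac{17}{32}$, he showed that each ordering of $P_y(p-1)$ and $P_y(p+1)$ occurs for a positive proportion of the primes. He noted that \cite{DW} covers $\alpha$ near $1$, and asked about the remaining $\alpha\in[\frac{17}{32},1)$. The case $\HH=\{1\}$ of the next theorem fills this gap.

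\begin{theorem}\label{Theorem:Every}
Fix $\frac12<\alpha\leq1$, $K\geq1$, and a finite set $\HH\subset\Z\setminus\{-1,0\}$. Let $y=x^\alpha$. For large $x$, each of the following holds for $\gg\pi(x)$ primes $p\leq x$:
\begin{enumerate}
\item $P_y(p-1)>P_y(p+h)$ for all $h\in\HH$.
\item $P_y(p-1)^K<P_y(p+h)$ for all $h\in\HH$.
\end{enumerate}
\end{theorem}

Theorem \ref{Theorem:Every} uses the Dickman law for $p-1$ from the preprint \cite{OApd}. The other two theorems rest only on published results.

The proofs of Theorems \ref{Theorem:Main} and \ref{Theorem:Bounded} follow the plan of \cite{GL}: show that near ties are rare, then find a symmetry that exchanges the outcomes. There the symmetry comes from the Siegel--Walfisz theorem, which cannot detect large prime factors. In Section \ref{Section:Main}, we obtain it instead from the bilinear Hilbert transform. In Section \ref{Section:Bounded}, it comes from Ramsey's theorem. Section \ref{Section:Every} contains the proof of Theorem \ref{Theorem:Every}.

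\section{Proof of Theorem \ref{Theorem:Main}}\label{Section:Main}

\subsection{Some preliminaries}
Let $\Prob$ and $\Ex$ refer to a uniformly chosen prime $p\leq x$, and write
\begin{equation*}
X_a:=\frac{\log P(p+a)}{\log x}.
\end{equation*}
We use Brun's sieve in the following form \cite[Thm.~2.2]{HR}. Let $2\leq z\leq N$, and remove from $N$ consecutive integers $\nu(r)\leq C$ residue classes modulo each prime $r\leq z$. The number of integers that remain is
\begin{equation}\label{eq:Brun}
\ll_C N\prod_{r\leq z}\bigg(1-\frac{\nu(r)}{r}\bigg).
\end{equation}

Until the end of Subsection \ref{Section:Comparison}, $W=W(x)\geq10$ is a function with $W=x^{o(1)}$, and $a,b$ are distinct nonzero integers with $|a|,|b|\leq W/2$. Thus $0,-a,-b$ are distinct modulo every prime $r>W$. Implied constants are absolute. The threshold for ``large $x$'' may depend on the function $W$ and on fixed parameters $\eta,\delta,\varepsilon$, but not on $a,b$. This uniformity in the shifts is needed for both Theorem \ref{Theorem:Main} and Theorem \ref{Theorem:Bounded}.

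\begin{lemma}\label{Lemma:Large}
Fix $\eta,\delta\in(0,\frac14]$. If $I,J\subset[\frac12+\eta,\infty)$ are intervals of length at most $\delta$, then $\Prob(X_a\in I,\ X_b\in J)\ll\delta^2/\eta^3$ for large $x$.
\end{lemma}

\begin{proof}
We may ignore the primes $p\leq x^{1-\delta}$. Write $p+a=sq$ and $p+b=tq'$, in which $q=P(p+a)$ and $q'=P(p+b)$. Then $s,t\leq2x^{1/2-\eta}$, and each of $s,t$ is confined to an interval of the form $[U,Ux^{3\delta}]$. Let $z=x^\eta$, so that $p,q,q'>z$.

For fixed $s,t$, let $\Delta(s,t)$ be the natural density of the integers $n$ such that $s\mid n+a$, $t\mid n+b$, and
\begin{equation*}
n,\qquad \frac{n+a}{s},\qquad \frac{n+b}{t}
\end{equation*}
have no prime factor up to $z$. The two divisibility conditions are either incompatible or define a progression $n=n_0+j[s,t]$, and $x/[s,t]\geq z$. On this progression, the three displayed numbers are integral linear polynomials in $j$. If one of them vanishes identically modulo a prime $r\leq z$, then there is no such $n$. Otherwise, \eqref{eq:Brun} applies with $C=3$. In all cases, the pair $s,t$ accounts for $O(x\Delta(s,t))$ primes.

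By the Chinese Remainder Theorem, $\Delta(s,t)$ is a product of local densities $\Delta_r$. Write $s=s_0s_1$ and $t=t_0t_1$, in which $s_0t_0$ has only prime factors up to $W$ and $s_1t_1$ has none. For $r\leq W$, the factor $\Delta_r$ is the density of the $n$ with $r\nmid n$ for which $n+a$ and $n+b$ have the same $r$-adic valuations as $s_0$ and $t_0$. Summing over all valuations gives
\begin{equation}\label{eq:Small}
\sum_{s_0,t_0}\ \prod_{r\leq W}\Delta_r=\prod_{r\leq W}\bigg(1-\frac1r\bigg)\ll\frac1{\log W}.
\end{equation}
Now let $r>W$. If $r$ divides both $s$ and $t$, then $\Delta_r=0$. Hence $\Delta_r\leq r^{-e}$ whenever $r^e\,\|\,st$. If $r\leq z$ and $r\nmid st$, then $\Delta_r=1-3/r$. Therefore,
\begin{equation}\label{eq:Big}
\prod_{r>W}\Delta_r\ll\bigg(\frac{\log W}{\log z}\bigg)^3\frac{g(s_1)g(t_1)}{s_1t_1},
\end{equation}
in which $g(n)=\prod_{r\mid n}(1-3/r)^{-1}$ if $n$ has no prime factor up to $W$, and $g(n)=0$ otherwise.

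The function $g$ is multiplicative and at most $2$ on prime powers. For $Y\geq W$, the standard mean value bound \cite[Thm.~01]{HT} yields
\begin{equation*}
\sum_{n\leq Y}g(n)\ll\frac{Y}{\log Y}\exp\bigg(\sum_{r\leq Y}\frac{g(r)}r\bigg)\ll\frac{Y}{\log W}.
\end{equation*}
Since $g$ vanishes on $(1,W]$ and $\log W=o(\log x)$, a dyadic decomposition gives
\begin{equation*}
\sum_{U\leq n\leq Ux^{3\delta}}\frac{g(n)}n\ll1+\frac{\delta\log x}{\log W}\ll\frac{\delta\log x}{\log W}
\end{equation*}
for every $U>0$. Use this to sum \eqref{eq:Big} over $s_1,t_1$ with $s_0,t_0$ fixed, and then apply \eqref{eq:Small}. The powers of $\log W$ cancel, and the number of primes is
\begin{equation*}
\ll\frac{x(\delta\log x)^2}{(\log z)^3}\ll\frac{\delta^2}{\eta^3}\pi(x).\qedhere
\end{equation*}
\end{proof}

\subsection{The case of near equality}
Erd\H{o}s and Pomerance \cite{EP} showed that $P(n)$ and $P(n+1)$ are seldom close. We need a version for shifted primes.

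\begin{lemma}\label{Lemma:Ties}
For each $\varepsilon>0$, there is a $\delta>0$, depending only on $\varepsilon$, such that $\Prob(|X_a-X_b|\leq\delta)\leq\varepsilon$ for large $x$.
\end{lemma}

\begin{proof}
Fix $0<\eta\leq\frac1{10}$ and let $\delta=\eta^4$. We ignore $p\leq\sqrt x$ and divide the remaining primes with $|X_a-X_b|\leq\delta$ into four types.

\smallskip\noindent\emph{Type 1: $X_a\leq\eta$.} The prime $p$ avoids the class $0$ modulo each $r\leq\sqrt x$, and also the class $-a$ if $x^\eta<r\leq\sqrt x$. By \eqref{eq:Brun}, the probability is $O(\eta)$.

\smallskip\noindent\emph{Type 2: $\eta<X_a<\frac12-2\eta$.} The primes $q=P(p+a)$ and $q'=P(p+b)$ exceed $W$, so they are distinct. Also $qq'\leq x^{1-\eta}$. By the Brun--Titchmarsh inequality and Mertens' theorem, the probability is
\begin{equation*}
\ll\frac1\eta\sum_{x^\eta<q\leq x}\frac1q\sum_{qx^{-\delta}\leq q'\leq qx^\delta}\frac1{q'}\ll\frac{\delta\log(1/\eta)}{\eta^2}\ll\eta.
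\end{equation*}

\smallskip\noindent\emph{Type 3: $|X_a-\frac12|\leq2\eta$.} The Brun--Titchmarsh inequality bounds the probability by a constant times the sum of $1/q$ over $x^{1/2-2\eta}\leq q\leq x^{1/2+2\eta}$. This is $O(\eta)$.

\smallskip\noindent\emph{Type 4: $X_a>\frac12+2\eta$.} Here $X_a,X_b\in[\frac12+\eta,2]$, and they lie together in one of $O(1/\delta)$ intervals of length $2\delta$. Lemma \ref{Lemma:Large} bounds the probability by $O(\delta/\eta^3)=O(\eta)$.

\smallskip
It remains to take $\eta$ sufficiently small in terms of $\varepsilon$.
\end{proof}

\subsection{A coarser comparison}\label{Section:Comparison}
Given $\varepsilon>0$, take $\delta$ from Lemma \ref{Lemma:Ties} and define
\begin{equation}\label{eq:Z}
Z(n):=\bigg\lfloor\frac{\log P(n)}{\delta\log x}\bigg\rfloor .
\end{equation}
For $n\leq2x$, this lies in the set $S:=\{0,1,\ldots,\lfloor2/\delta\rfloor\}$, which depends only on $\varepsilon$. If $Z(n)<Z(n')$, then $P(n)<P(n')$. Moreover, for large $x$,
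\begin{equation}\label{eq:ZTies}
\Prob\big(Z(p+a)=Z(p+b)\big)\leq\varepsilon.
\end{equation}
We may therefore work with a function that takes boundedly many values.

\subsection{Cancellation over the integers}
From now on, implied constants in this section may depend on $\kappa$. Let $F,G:\Z\to[-1,1]$ be arbitrary, and set
\begin{equation}\label{eq:D}
D(n):=\sum_{H_0<|\ell|\leq H}\frac{F(n-\ell)G(n+\ell)}{\ell}.
\end{equation}
The trivial bound is $|D(n)|\leq2L$. To improve it, we use a special case of the main theorem of \cite{LT}.

\begin{lemma}[Lacey--Thiele]\label{Lemma:LT}
The bilinear Hilbert transform
\begin{equation*}
T(f,g)(u):=\operatorname{p.v.}\int_{\mathbb R}f(u-t)g(u+t)\,\frac{dt}{t}
\end{equation*}
satisfies $\|T(f,g)\|_{L^2(\mathbb R)}\ll\|f\|_{L^4(\mathbb R)}\|g\|_{L^4(\mathbb R)}$.
\end{lemma}

\begin{lemma}\label{Lemma:Integers}
$\displaystyle\sum_{|n|\leq2x}D(n)^2\ll x$.
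\end{lemma}

\begin{proof}
For a positive integer $N\leq x$, let $D_N(n)$ be the sum in \eqref{eq:D} taken over $0<|\ell|\leq N$. Since $D=D_H-D_{H_0}$, it suffices to show that $\sum_{n\in I}D_N(n)^2\ll N$ for each set $I$ of $N$ consecutive integers.

For each integer $j$ within distance $N$ of $I$, let $f=F(j)$ and $g=G(j)$ on $[j-\frac18,j+\frac18]$. Let $f$ and $g$ vanish elsewhere. Take $n\in I$ and $|u|\leq\frac1{16}$, and put $\lambda=\frac18-|u|\geq\frac1{16}$. If $t=\ell+v$ with $\ell\in\Z$ and $|v|\leq\frac12$, then $f(n+u-t)g(n+u+t)$ equals $f(n-\ell)g(n+\ell)$ for $|v|\leq\lambda$ and is zero otherwise. The term $\ell=0$ has principal value zero, and
\begin{equation*}
\int_{-\lambda}^{\lambda}\frac{dv}{\ell+v}=\frac{2\lambda}{\ell}+O(|\ell|^{-3})\qquad\text{for $\ell\neq0$}.
\end{equation*}
The terms with $N<|\ell|\leq2N$ contribute $O(1)$, and those with $|\ell|>2N$ vanish. Thus,
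\begin{equation*}
T(f,g)(n+u)=2\lambda D_N(n)+O(1).
\end{equation*}
Now integrate over $u$, sum over $n$, and use Lemma \ref{Lemma:LT} to get
\begin{equation*}
\sum_{n\in I}D_N(n)^2\ll N+\|f\|_{L^4}^2\|g\|_{L^4}^2\ll N.\qedhere
\end{equation*}
\end{proof}

\subsection{A moment estimate}
Lemma \ref{Lemma:Integers} alone gives only $\Ex|D(p)|\ll\sqrt{\log x}$, whereas $L$ may grow arbitrarily slowly. We remove this loss with a restriction estimate for primes in very short intervals. The idea of passing to the primes by restriction is familiar from Green's work \cite{Green}. High moments and upper-bound sieves are used at this scale in \cite{LiT}.

Let
\begin{equation*}
M:=\lfloor(\log x)^{1+\kappa}\rfloor\leq H_0
\qquad\text{and}\qquad
k:=\lceil1+1/\kappa\rceil.
\end{equation*}
For a matrix $A$, let $\|A\|_s$ be the $\ell^s$ norm of its singular values.

\begin{lemma}\label{Lemma:Moment}
Suppose that $\theta:\Z\to\mathbb R$ is supported on the primes up to $x$ and that $|\theta|\leq\log x$. Let $A_n$ be the $M\times M$ matrix with entries $\theta(n+i+j)/M$, for $1\leq i,j\leq M$. Then $\sum_{n\in\Z}\|A_n\|_{2k}^{2k}\ll x$.
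\end{lemma}

\begin{proof}
Since $A_n$ is real and symmetric,
\begin{equation*}
\|A_n\|_{2k}^{2k}=\operatorname{tr}A_n^{2k}=M^{-2k}\sum_{i_1,\ldots,i_{2k}}\ \prod_{e=1}^{2k}\theta(n+i_e+i_{e+1}),
\end{equation*}
with $i_{2k+1}=i_1$. The numbers $u_e=i_e+i_{e+1}$ lie in $[1,2M]$ and satisfy $\sum_e(-1)^eu_e=0$. Together with $i_1$, they determine all of the $i_e$. Hence
\begin{equation}\label{eq:Trace}
\sum_n\|A_n\|_{2k}^{2k}\leq M^{1-2k}\sum_{\substack{1\leq u_1,\ldots,u_{2k}\leq2M\\ \sum(-1)^eu_e=0}}\ \sum_n\prod_{e=1}^{2k}|\theta(n+u_e)|.
\end{equation}

Fix the partition of $\{1,\ldots,2k\}$ that records which $u_e$ are equal. Suppose that it has $s$ classes, with distinct values $v_1,\ldots,v_s$. The linear relation becomes $\sum_jc_jv_j=0$, in which $c_j$ is the sum of $(-1)^e$ over the $j$th class. Let $\psi(v)=|v|/\phi(|v|)$. By \eqref{eq:Brun} with $z=\sqrt x$, the inner sum in \eqref{eq:Trace} is
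\begin{equation}\label{eq:Tuple}
\ll x(\log x)^{2k-s}\prod_{i<j}\psi(v_i-v_j)^s.
\end{equation}

Let $d=s$ if every $c_j$ is zero, and $d=s-1$ otherwise. We claim that the product in \eqref{eq:Tuple}, summed over the possible $v_1,\ldots,v_s$, is $O(M^d)$. If $s=1$, then $c_1=0$ and this is clear. If $s\geq2$, then the product is at most $\sum_{i<j}\psi(v_i-v_j)^{s^3}$. Prescribing a nonzero value of $v_i-v_j$ leaves $O(M^{d-1})$ choices. Indeed, a nontrivial relation $\sum c_jv_j=0$ is either independent of this condition or says that $v_i=v_j$, which is excluded. The claim follows from $\sum_{1\leq v\leq2M}\psi(v)^{s^3}\ll M$.

The partition therefore contributes
\begin{equation*}
\ll xM^{1+d-s}\bigg(\frac{\log x}{M}\bigg)^{2k-s}
\end{equation*}
to \eqref{eq:Trace}. If $d=s-1$, this is $O(x)$. If $d=s$, then every class has at least two elements, so $s\leq k$. The contribution is then $\ll x(\log x)^{1+\kappa-k\kappa}\ll x$.
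\end{proof}

\subsection{Cancellation over the primes}

\begin{lemma}\label{Lemma:Primes}
Uniformly in $F$ and $G$, we have $\Ex|D(p)|\ll L^{1-1/k}$.
\end{lemma}

\begin{proof}
Let $\theta(p)=(\log x)\sgn D(p)$ for primes $p\leq x$, and let $\theta$ vanish elsewhere. Let $A_n$ be as in Lemma \ref{Lemma:Moment}. With $n$ running over $-2M\leq n\leq x$, we have
\begin{equation}\label{eq:Shift}
\log x\sum_{p\leq x}|D(p)|=\sum_n\frac1{M^2}\sum_{i,j=1}^M\theta(n+i+j)D(n+i+j).
\end{equation}

Let $w(\ell)=1/\ell$ for $H_0<|\ell|\leq H$, and $w(\ell)=0$ otherwise. Replace $\ell$ by $\ell+j-i$ in \eqref{eq:D} to obtain
\begin{equation*}
D(n+i+j)=\sum_\ell w(\ell+j-i)F(n+2i-\ell)G(n+2j+\ell).
\end{equation*}
The total variation of $w$ is at most $4/H_0$, and $|j-i|\leq H_0$. Consequently,
\begin{equation}\label{eq:Approx}
D(n+i+j)=MB_n(i,j)+O(1),
\end{equation}
in which $B_n$ is the $M\times M$ matrix with entries
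\begin{equation*}
B_n(i,j):=\sum_\ell w(\ell)\,\frac{F(n+2i-\ell)G(n+2j+\ell)}{M}.
\end{equation*}
For each $\ell$, the fraction defines a matrix of rank at most one and norm at most $1$. This gives the first of the bounds
\begin{equation}\label{eq:Norms}
\|B_n\|_1\leq2L
\qquad\text{and}\qquad
\sum_n\|B_n\|_2^2\ll x.
\end{equation}
The second follows from \eqref{eq:Approx} and Lemma \ref{Lemma:Integers}, because $\|B_n\|_2^2$ is the sum of the squares of the entries.

The error in \eqref{eq:Approx} contributes $O(\pi(x)\log x)=O(x)$ to \eqref{eq:Shift}. For the main term, H\"older's inequality for singular values gives
\begin{equation*}
\Big|\sum_{i,j}A_n(i,j)B_n(i,j)\Big|
\leq\|A_n\|_{2k}\|B_n\|_{2k/(2k-1)}
\leq\|A_n\|_{2k}\|B_n\|_1^{1-1/k}\|B_n\|_2^{1/k}.
\end{equation*}
Sum over the $O(x)$ values of $n$ and use H\"older's inequality once more. By Lemma \ref{Lemma:Moment} and \eqref{eq:Norms}, the quantity \eqref{eq:Shift} is
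\begin{equation*}
\ll x+L^{1-1/k}\Big(\sum_n\|A_n\|_{2k}^{2k}\Big)^{\frac1{2k}}\Big(\sum_n\|B_n\|_2^2\Big)^{\frac1{2k}}x^{1-1/k}\ll xL^{1-1/k}.
\end{equation*}
Division by $\pi(x)\log x$ finishes the proof.
\end{proof}

\subsection{Conclusion}
Let $d_>(p)$, $d_<(p)$, and $d_=(p)$ be the quantities in parts (a), (b), and (c) of Theorem \ref{Theorem:Main}. Their sum is $1$. Fix $\varepsilon>0$, define $Z$ by \eqref{eq:Z}, and put
\begin{equation*}
t(p):=\dens\{\ell : Z(p-\ell)=Z(p+\ell)\}.
\end{equation*}
Then $d_=(p)\leq t(p)$. By \eqref{eq:ZTies} with $W=2H$, we have $\Ex\,t(p)\leq\varepsilon$ for large $x$.

For $i\in S$, let $D^{(i)}$ be the function \eqref{eq:D} when $F$ and $G$ are the indicator functions of $\{Z=i\}$ and $\{Z>i\}$. Pairing $\ell$ with $-\ell$ shows that
\begin{equation*}
\frac1L\sum_{i\in S}D^{(i)}(p)=\dens\{\ell : Z(p-\ell)<Z(p+\ell)\}-\dens\{\ell : Z(p-\ell)>Z(p+\ell)\}.
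\end{equation*}
The right-hand side differs from $d_<(p)-d_>(p)$ by at most $t(p)$. Lemma \ref{Lemma:Primes} now yields
\begin{equation*}
\Ex\big(|d_<(p)-d_>(p)|+d_=(p)\big)\leq2\varepsilon+O\big(|S|L^{-1/k}\big).
\end{equation*}
Since $L\to\infty$ and $\varepsilon$ is arbitrary, the left-hand side tends to zero. Markov's inequality gives (a), (b), and (c). The final assertion follows upon summing $d_<(p)$ over $p\leq x$. \qed

\subsection{The limit of the method}
Lemma \ref{Lemma:Primes} fails if $H=o(\log x)$. In that range, \eqref{eq:Brun} shows that almost every prime $p\leq x$ is at distance more than $2H$ from all other primes. Let $F$ and $G$ be the indicator functions of the unions of $[p-H,p)$ and of $(p,p+H]$ over these isolated primes. Then $D(p)=L$ for each of them. Any treatment of such short shifts must use more about $P$ than \eqref{eq:ZTies}.

\section{Proof of Theorem \ref{Theorem:Bounded}}\label{Section:Bounded}

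\subsection{A symmetry lemma}
Ryll-Nardzewski \cite{RN} proved that an infinite sequence of random variables is exchangeable if all of its subsequences have the same distribution. The next lemma combines the usual proof of that fact with Ramsey's theorem.

\begin{lemma}\label{Lemma:Symmetry}
Let $S$ be a finite set, $m\geq2$, and $\gamma>0$. If $k$ is large enough, then any $S$-valued random variables $Y_1,\ldots,Y_k$ on a common probability space admit indices $i_1<\cdots<i_m$ for which
\begin{equation}\label{eq:Joint}
\Prob(Y_{i_1}=z_1,\ldots,Y_{i_m}=z_m)
\end{equation}
changes by at most $\gamma$ under any permutation of any $z_1,\ldots,z_m\in S$.
\end{lemma}

\begin{proof}
Let $N$ be a large integer. Color each set $\{i_1<\cdots<i_m\}$ by the list of the probabilities \eqref{eq:Joint}, rounded down to multiples of $1/N$. Color each pair $\{i,j\}$ by the list of the probabilities $\Prob(Y_i=Y_j=z)$ for $z\in S$, rounded in the same way. The number of colors is bounded in terms of $S,m,N$. For large $k$, two applications of Ramsey's theorem provide $mN$ indices on which both colorings are constant. Let $(c_z)_{z\in S}$ be the common color of their pairs.

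Split these indices into consecutive blocks $I_1,\ldots,I_m$ of size $N$, and define
\begin{equation*}
\mu_j(z):=\frac1N\#\{i\in I_j : Y_i=z\}\in[0,1].
\end{equation*}
Expanding the product shows that $\Ex\,\mu_j(z)\mu_{j'}(z)=c_z+O(1/N)$ for all $j,j'$, including $j=j'$. Hence $\Ex(\mu_j(z)-\mu_1(z))^2\ll1/N$.

All choices of $i_j\in I_j$ give the same value of \eqref{eq:Joint}, to within $1/N$. Averaging over them shows that each such value is
\begin{equation*}
\Ex\prod_{j=1}^m\mu_j(z_j)+O\Big(\frac1N\Big)=\Ex\prod_{j=1}^m\mu_1(z_j)+O\Big(\frac m{\sqrt N}\Big).
\end{equation*}
The last expectation is symmetric in $z_1,\ldots,z_m$. Take $N$ large in terms of $m$ and $\gamma$.
\end{proof}

\subsection{Conclusion}
Define $Z$ and $S$ as in Subsection \ref{Section:Comparison}, with $\varepsilon/(4m^2)$ in place of $\varepsilon$. Let $k$ be given by Lemma \ref{Lemma:Symmetry} with $\gamma=\varepsilon/(2|S|^m)$. Since $S$ does not depend on the shifts, $k$ depends only on $m$ and $\varepsilon$.

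Given $\HH$, take $W$ to be a sufficiently large constant and let $x$ be large. Apply the lemma to the variables $Z(p+h)$ with $h\in\HH$ to select $h_1,\ldots,h_m$. Let $t$ be the probability that two of the $Z(p+h_i)$ coincide, so that $t\leq\varepsilon/4$ by \eqref{eq:ZTies}. The $m!$ numbers
\begin{equation*}
\beta_\tau:=\Prob\big(Z(p+h_{\tau(1)})<\cdots<Z(p+h_{\tau(m)})\big)
\end{equation*}
have sum $1-t$ and differ from one another by at most $|S|^m\gamma=\varepsilon/2$. Therefore $|\beta_\tau-1/m!|\leq t+\varepsilon/2$. Replacing $Z$ by $P$ changes $\beta_\tau$ by at most $t$, and $2t+\varepsilon/2\leq\varepsilon$. \qed

\section{Proof of Theorem \ref{Theorem:Every}}\label{Section:Every}

We may assume that $\HH$ is nonempty. Let $\rho$ be Dickman's function, which is positive and equals $1-\log u$ for $1\leq u\leq2$. The following is a consequence of \cite[Thm.~1.1]{OApd} that is stated in the introduction of that paper.

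\begin{lemma}[OpenAI]\label{Lemma:Dickman}
For each fixed $u\geq1$, we have $\Prob(P(p-1)\leq x^{1/u})\to\rho(u)$ as $x\to\infty$.
\end{lemma}

No such law is needed for the other shifts. For those, upper bounds suffice.

\subsection{A large factor of $p-1$}
Let $\eta=\frac12(\alpha-\frac12)$ and fix $0<\delta\leq\eta$. By Lemma \ref{Lemma:Dickman}, the probability that $X_{-1}\in(\alpha-\delta,\alpha]$ tends to $\log(\alpha/(\alpha-\delta))\geq\delta$. If (a) fails for such a prime, then some $p+h$ with $h\in\HH$ has a prime factor in $(x^{\alpha-\delta},x^\alpha]$. This factor exceeds $x^{1/2+\eta}$, so it is $P(p+h)$. By Lemma \ref{Lemma:Large}, these failures have probability $O(|\HH|\delta^2/\eta^3)$. This is less than $\delta/2$ if $\delta$ is small, which proves (a).

\subsection{Smooth values of $p-1$}
Fix $u>100K$. Let $v=x^{1/u}$, $z=x^{1/100}$, and $\Sm=\{1\leq n\leq x : P(n)\leq v\}$. For $h\in\HH$, let $N_h$ count the primes $z<p\leq x$ such that $p-1\in\Sm$ and $p+h$ has no prime factor in $(v^K,z]$. We claim that, for large $x$,
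\begin{equation}\label{eq:Nh}
N_h\ll\frac Ku\,\rho(u)\pi(x)
\end{equation}
with an absolute implied constant.

For odd primes $r\leq z$, define sets of residue classes by $\Omega_r=\{-1\}$ if $r\leq v^K$, and $\Omega_r=\{-1,-1-h\}$ otherwise. Since $h\neq0,-1$, these classes are distinct and nonzero for large $x$. If $p$ is counted by $N_h$, then $p-1$ avoids every $\Omega_r$. For a squarefree product $d$ of these primes, let $\Omega_d$ consist of the classes modulo $d$ that lie in $\Omega_r$ for all $r\mid d$.

The fundamental lemma of the sieve \cite[Lem.~6.3]{IK} provides weights $|\lambda_d|\leq1$, supported on such $d\leq x^{1/3}$, with $\lambda_1=1$ and $\sum_{d\mid n}\lambda_d\geq0$ for all $n$. They satisfy
\begin{equation}\label{eq:Fundamental}
\sum_d\lambda_dg(d)\ll\prod_{2<r\leq z}(1-g(r))
\end{equation}
for every multiplicative $g$ with $0\leq g(r)\leq\min\{\frac12,\frac2{r-1}\}$. Thus,
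\begin{equation*}
N_h\leq\sum_d\lambda_d\sum_{c\in\Omega_d}\#\{n\in\Sm : n\equiv c\ (\mathrm{mod}\ d)\}.
\end{equation*}
Let
\begin{equation*}
E(d):=\max_{(c,d)=1}\bigg|\#\{n\in\Sm : n\equiv c\ (\mathrm{mod}\ d)\}-\frac{\#\{n\in\Sm : (n,d)=1\}}{\phi(d)}\bigg|.
\end{equation*}
The Bombieri--Vinogradov theorem for smooth numbers \cite[Thm.~6]{FT} implies that $\sum_{d\leq x^{1/3}}E(d)\ll_Ax/(\log x)^A$ for every $A$. Since $E(d)\ll x/\phi(d)$ and $|\Omega_d|\leq2^{\omega(d)}$, the Cauchy--Schwarz inequality gives $\sum_d|\lambda_d||\Omega_d|E(d)\ll x/(\log x)^2$. Consequently,
\begin{equation*}
N_h\leq\sum_{n\in\Sm}\sum_d\lambda_dg_n(d)+O\bigg(\frac x{(\log x)^2}\bigg),
\end{equation*}
in which $g_n$ is multiplicative, $g_n(r)=|\Omega_r|/(r-1)$ for $r\nmid n$, and $g_n(r)=0$ for $r\mid n$. All prime factors of $n$ are at most $v$, so \eqref{eq:Fundamental} and Mertens' theorem give
\begin{equation*}
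\sum_d\lambda_dg_n(d)\ll\frac n{\phi(n)}\cdot\frac{\log v^K}{(\log z)^2}\ll\frac n{\phi(n)}\cdot\frac K{u\log x}.
\end{equation*}
The number of multiples of $e$ in $\Sm$ is at most $x/e$, and it is asymptotic to $\rho(u)x/e$ for fixed $e$. Since $n/\phi(n)=\sum_{e\mid n}\mu^2(e)/\phi(e)$, dominated convergence yields
\begin{equation*}
\sum_{n\in\Sm}\frac n{\phi(n)}\sim\rho(u)x\sum_{e\geq1}\frac{\mu^2(e)}{e\phi(e)}\ll\rho(u)x.
\end{equation*}
This proves \eqref{eq:Nh}.

Finally, let $u$ be a sufficiently large multiple of $K|\HH|$. By Lemma \ref{Lemma:Dickman} and \eqref{eq:Nh}, at least $\frac12\rho(u)\pi(x)$ primes $z<p\leq x$ have $p-1\in\Sm$ and are counted by no $N_h$. Since $z\leq y$, each of them satisfies
\begin{equation*}
P_y(p-1)^K\leq v^K<P_y(p+h)\qquad\text{for all $h\in\HH$}.
\end{equation*}
This is (b). \qed

\end{document}
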